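\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Dc}{\check{\mathcal D}}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Reflection subgroups of orthogonal groups and simply-connected
complex contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
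\maketitle

\begin{abstract}
\noindent We construct simply-connected, rationally chain connected compact
complex contact manifolds which are not homotopy equivalent to any projective
contact manifold or to any projectivised cotangent bundle. They exist in every
odd dimension at least~$3$, and form infinitely many homotopy types in every
odd dimension at least~$5$. They have no contact lines, no holomorphic vector
fields and no non-constant meromorphic functions.
\end{abstract}

\noindent A contact structure on a complex manifold $Z$ of dimension $2n+1$ is
a holomorphic $1$-form $\theta$ with values in a line bundle $\cL$, such that
$\theta\wedge(d\theta)^n$ vanishes nowhere. Compact examples are scarce. The
classical ones are the projectivised cotangent bundles $\PP(T^*M)$ and the
adjoint varieties of simple Lie groups. The conjecture of LeBrun and Salamon,
in its algebraic form, predicts that there are no other projective examples
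(see \cite{LS}, \cite{Be}). The subject of this paper is the same
classification problem without the hypothesis of projectivity.
\smallskip

\noindent\emph{Notation.} Dimensions of complex manifolds are complex
dimensions. We write $\PP(N)$ for the bundle of lines in a vector bundle $N$,
and $e(Z)$ for the topological Euler characteristic. A \emph{contact line} is
a rational curve on which $\cL$ has degree~$1$. A manifold is \emph{rationally
chain connected} if any two of its points are joined by a chain of rational
curves.
\medskip

In the projective case, Kebekus, Peternell, Sommese and Wi\'sniewski
\cite{KPSW} and Demailly \cite{De} proved that a contact manifold with
$b_2\ge2$ is a projectivised cotangent bundle. Frantzen and Peternell
\cite{FrP} reached the same conclusion for contact threefolds that are
bimeromorphic to a K\"ahler manifold and are not rationally connected.

Two more constructions are available if one leaves K\"ahler geometry.
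Foreman's torus bundles over holomorphic symplectic manifolds \cite{Fo} can be
simply-connected. Their bundle $\cL$ is trivial, so the Reeb vector field has
no zeros and the Euler characteristic vanishes. Twistor spaces of compact
locally symmetric quaternion-K\"ahler manifolds of negative scalar curvature
are also contact manifolds \cite{Sa}, but their fundamental groups are
infinite. Thus the simply-connected examples that we know from the literature
are adjoint varieties, projectivised cotangent bundles, and manifolds with
$\cL$ trivial. The question is whether this list is complete, even up to
homotopy equivalence. Corollary~\ref{cor:main} shows that it is incomplete in
every dimension.

Our manifolds are resolutions of quotients of a period domain by a subgroup of
$\Orth(4,n)$ that is generated by reflections. The closest earlier
construction is that of Fine and Panov \cite{FP}. They obtained a
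simply-connected symplectic $6$-manifold with $c_1=0$ by resolving the twistor
space of a hyperbolic $4$-orbifold, and in dimension~$3$ we use their
orbifold. We pass from generation by reflections to simple connectivity in the
way that Gritsenko, Hulek and Sankaran \cite[\S5]{GHS} do for modular
varieties of signature $(2,n)$; the general principle is Armstrong's
\cite{Ar}. For the relation between crepant resolutions and contact
structures see \cite{CF} and \cite{Fu}.

The statements are collected in Section~\ref{sec:results}, which also treats
the group needed in dimension~$3$. Section~\ref{sec:domain} contains the facts
that we use about the period domain. In Section~\ref{sec:resolution} we build
the contact manifolds and study their curves and functions.
Section~\ref{sec:approx} produces the reflection groups for $n\ge2$, using the
normal subgroup theorem and strong approximation. The topology of the
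manifolds is dealt with last, in Section~\ref{sec:homotopy}.

\section{Contact manifolds and reflection groups}\label{sec:results}

Let $V$ be a real vector space with a symmetric bilinear form of signature
$(4,n)$, where $n\ge1$. We extend the form bilinearly to $V_\CC$. The positive
definite $4$-planes $W\subset V$ form a contractible symmetric space $X$, so we
can orient all of them continuously. Let $G\subset\Orth(V)$ be the subgroup of
index~$2$ preserving these orientations, and let $G^0=G\cap\SO(V)$ be its
identity component. The reflection
$$
\sigma_a\colon v\longmapsto v-\frac{2(a,v)}{(a,a)}\,a
$$
lies in $G$ if and only if $(a,a)<0$.

Denote by $\Dc$ the variety of isotropic planes $S\subset V_\CC$. It is a
rational homogeneous manifold of dimension $2n+1$. If the hermitian form
$(s,\bar s)$ is positive definite on $S$, then $S\oplus\bar S=W_\CC$ for some
$W\in X$, and $S$ defines an orthogonal complex structure on $W$. We let
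$\cD\subset\Dc$ be the open set of those $S$ for which this complex structure
induces the chosen orientation. It is the period domain for Hodge numbers
$(2,n,2)$, and also the twistor space of $X$. The map
$$
\cD\longrightarrow X,\qquad S\longmapsto W
$$
is a smooth fibre bundle with fibre $\SO(4)/\mathrm U(2)=\PP^1$. Hence $\cD$
is simply-connected. The group $G$ acts on it properly and transitively. The
fibres are called \emph{twistor lines}.

We call a subgroup $R\subset G$ \emph{admissible} if
\begin{itemize}
\item[(a)] $R$ is discrete and cocompact;
\item[(b)] $R$ is generated by reflections;
\item[(c)] every non-trivial element of finite order in $R$ is a reflection.
\end{itemize}
We write $k(R)$ for the number of conjugacy classes of reflections in $R$. It
is finite by~(a). By~(c), the subgroup $R_0=R\cap G^0$ of index~$2$ is
torsion-free, so finite subgroups of $R$ have order at most~$2$.

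\begin{theorem}\label{thm:contact}
If $R$ is admissible then $R\backslash\cD$ has a resolution $Z_R$ which is a
compact contact manifold of dimension $2n+1$. It has the following properties.
\begin{itemize}
\item[{\rm(i)}] $Z_R$ is rationally chain connected, and a dense open subset
is covered by smooth rational curves with normal bundle $\cO(1)^{\oplus2n}$.
\item[{\rm(ii)}] $Z_R$ contains no contact line.
\item[{\rm(iii)}] Every meromorphic function on $Z_R$ is constant,
$H^0(Z_R,T_{Z_R})=0$, and $H^0(Z_R,\cL^m)=0$ for $m\ne0$. Moreover $Z_R$ is
not bimeromorphic to a compact K\"ahler manifold.
\item[{\rm(iv)}] $Z_R$ is simply-connected, $b_2(Z_R)\ge k(R)+1$, and
$e(Z_R)>0$.
\item[{\rm(v)}] If $k(R)\ge3$ then $Z_R$ is not homotopy equivalent to
$\PP(T^*M)$ for any compact complex manifold $M$.
\end{itemize}
\end{theorem}

The construction and parts (i)--(iii) occupy Section~\ref{sec:resolution}.
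Parts (iv) and (v) are proved in Section~\ref{sec:homotopy}.

Conditions (b) and (c) pull in opposite directions, since the mirrors of the
generating reflections have to be pairwise disjoint. They can nevertheless be
satisfied together.

\begin{theorem}\label{thm:groups}
If $n\ge2$ then $G$ contains admissible subgroups $R$ with $k(R)$ arbitrarily
large.
\end{theorem}

We prove this in Section~\ref{sec:approx}. The argument needs real rank at
least~$2$. For $n=1$ we take the orbifold of \cite{FP} instead.

\begin{example}\label{ex:davis}
If $n=1$ then $G$ contains an admissible subgroup $R$ with $k(R)\ge61$.
\end{example}

Here $X$ is hyperbolic $4$-space and $G^0$ is its group of
orientation-preserving isometries. Write $\iota_x\in G^0$ for the inversion in
a point $x$. Then $\iota_x=-\sigma_a$, where $a$ is a negative vector
orthogonal to the $4$-plane $x$. Let $P$ be the regular $120$-cell with
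dihedral angle $2\pi/5$. Let $o$ be its centre, and let $c_F$ be the centre of
a facet $F$. Davis \cite{Da} showed that the translations
$\iota_{c_F}\iota_o$, which pair opposite facets, generate a torsion-free
discrete group $\Pi$ with fundamental domain $P$. The inversion $\iota_o$
normalises $\Pi$, and $\Pi'=\Pi\cup\iota_o\Pi$ is generated by inversions.

A non-trivial element of finite order in $\Pi'$ is an orientation-preserving
involution, so its fixed set is a point or a plane. Outside the $2$-skeleton
of $P$, the only fixed points of $\iota_o$ on $\Pi\backslash X$ are the images
of $o$ and of the $c_F$. There are $61$ of these. A fixed plane would
therefore contain a $2$-face of the tessellation, and the involution would be
a half-turn about that face. This is impossible because five cells meet
there. So all these involutions are inversions, and they form at least $61$
conjugacy classes. The group $R=\Pi\cup(-\iota_o)\Pi$ is as required.

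\begin{corollary}\label{cor:main}
For every $n\ge1$ there is a simply-connected, rationally chain connected
compact contact manifold of dimension $2n+1$ which is not homotopy equivalent
to a projective contact manifold, to a projectivised cotangent bundle, or to a
compact contact manifold with trivial $\cL$. For every $n\ge2$ such manifolds
have unbounded second Betti number, and hence infinitely many homotopy types.
\end{corollary}

\begin{proof}
Take $Z_R$ with $k(R)\ge3$, using Theorem~\ref{thm:groups} or
Example~\ref{ex:davis}. Projectivised cotangent bundles are excluded by
Theorem~\ref{thm:contact}(v). Any other projective contact manifold has
$b_2=1$, by \cite{KPSW} and \cite{De}. A compact contact manifold with trivial
$\cL$ has Euler characteristic zero. These two cases are excluded by
Theorem~\ref{thm:contact}(iv), which also gives the last assertion.
\end{proof}

\begin{remark}
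The conjecture of LeBrun and Salamon itself is not affected, since $Z_R$ is
not K\"ahler. In dimension~$3$ we obtain only one example.
\end{remark}

\section{The period domain}\label{sec:domain}

The material in this section is largely standard (see \cite{GS} and
\cite{GRT}). We include the short arguments in the form needed later.

\subsection{The contact form and the twistor lines}

Let $\cS$ be the tautological bundle of rank~$2$ on $\Dc$, and put
$\cL=\det\cS^*$. This line bundle is ample. The tangent space at $S$ is
$$
\{\varphi\in\Hom(S,V_\CC/S)\mid(\varphi s,s')+(s,\varphi s')=0
\text{ for all }s,s'\in S\}.
$$
So $\theta(\varphi)=(\varphi\,\cdot\,,\cdot)$ defines an
$\Orth(V_\CC)$-invariant $1$-form with values in $\cL$. Its kernel is
$\Hom(S,S^\perp/S)$, and we call the vectors in this kernel
\emph{horizontal}. In a local frame $s_1,s_2$ of $\cS$ we have
$\theta=(ds_1,s_2)$. On horizontal vectors this gives
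$$
d\theta(\varphi,\psi)=(\psi s_1,\varphi s_2)-(\varphi s_1,\psi s_2),
$$
which is non-degenerate. Thus $\theta$ is a contact form.

\begin{lemma}\label{lem:lines}
A twistor line $C$ has normal bundle $\cO(1)^{\oplus2n}$, and $\cL\cdot C=2$.
Any two points of $\cD$ are joined by a chain of smooth rational curves
contained in $\cD$.
\end{lemma}

\begin{proof}
The twistor line over $W$ is one ruling of the quadric in $\PP(W_\CC)$. Along
it we have $\cS\cong\cO(-1)^{\oplus2}$, and $\cS^\perp/\cS$ is the trivial
bundle with fibre $W_\CC^\perp$. Since $S^\perp\cap W_\CC=S$, the curve $C$ is
nowhere horizontal. Its normal bundle is therefore
$\Hom(\cS,W_\CC^\perp)\cong\cO(1)^{\oplus2n}$.

It follows that the small deformations of $C$ through a given point of $C$ are
unobstructed and sweep out a set with non-empty interior. Being joined by a
chain is a $G$-invariant equivalence relation on $\cD$. Every class has an
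interior point and is homogeneous under its stabiliser in $G$, so every class
is open. As $\cD$ is connected, there is only one class.
\end{proof}

\subsection{Curvature}

\begin{lemma}\label{lem:negative}
On $\cD$ the bundle $\cL$ has a $G$-invariant hermitian metric whose first
Chern form is negative on non-zero horizontal vectors.
\end{lemma}

\begin{proof}
Use the metric $(s,\bar s)$ on $\cS$. In a local frame, the first Chern form
of $\cL$ is $\frac{i}{2\pi}\partial\bar\partial\log h$, where
$h=\det\big((s_j,\bar s_l)\big)$. Choose a holomorphic frame that is
orthonormal at $S$ and whose first derivatives at $S$ lie in $\bar S^\perp$.
Then
$$
\partial\bar\partial\log h\,(\varphi,\bar\varphi)
=\sum_{j=1}^2\big(\partial_\varphi s_j,\overline{\partial_\varphi s_j}\big).
$$
If $\varphi$ is horizontal then $\partial_\varphi s_j$ belongs to
$S^\perp\cap\bar S^\perp=W^\perp_\CC$, where the hermitian form is negative
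definite.
\end{proof}

The next lemma is Hirzebruch proportionality for period domains
(see~\cite{GS}). We allow $n=0$ here, in which case $\Dc$ means the component
$\cD\cong\PP^1$.

\begin{lemma}\label{lem:proportional}
Let $\Pi\subset G$ be discrete, cocompact and torsion-free. There is a
constant $c>0$ such that
$$
\int_{\Pi\backslash\cD}\Phi=c\int_{\Dc}\Phi
$$
for every polynomial $\Phi$ in the Chern classes of $\cS$ and of the tangent
bundle. In particular $e(\Pi\backslash\cD)>0$.
\end{lemma}

\begin{proof}
We may assume that $\Pi\subset G^0$. The manifolds $\cD$ and $\Dc$ are
homogeneous under $G^0$ and $\SO(n+4)$ respectively, with the same isotropy
group $\mathrm U(2)\times\SO(n)$. Their tangent spaces are
$\mathfrak v\oplus\mathfrak p$ and $\mathfrak v\oplus i\mathfrak p$, where
$\mathfrak v$ is tangent to the twistor line and $\mathfrak p$ is the tangent
space of $X$. The curvatures of the canonical connections have the form
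$\Theta_{\mathfrak v}+\Theta_{\mathfrak p}$ and
$\Theta_{\mathfrak v}-\Theta_{\mathfrak p}$. There are no mixed terms, because
$[\mathfrak v,\mathfrak p]\subset\mathfrak p$. Since
$\dim_\RR\mathfrak p=4n$, a characteristic form of top degree contains
$\Theta_{\mathfrak p}$ exactly $2n$ times. The two forms thus agree at the base
point, and $c$ is the ratio of the volumes. Finally $e(\Dc)>0$ by the Bruhat
decomposition.
\end{proof}

\subsection{Meromorphic functions}

\begin{proposition}\label{prop:rational}
Every meromorphic function on $\cD$ is the restriction of a rational function
on $\Dc$.
\end{proposition}

\begin{proof}
We use the following theorem of Hartshorne \cite[Theorem~6.7]{Ha}. Suppose
that $C$ is a smooth connected subvariety of positive dimension in a smooth
projective variety $Y$, with ample normal bundle. Then the field of formal
rational functions along $C$ is a finite extension of $\CC(Y)$.

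Apply this to a twistor line in $\Dc$. A meromorphic function on $\cD$ is a
quotient of two sections of a line bundle. By GAGA on the infinitesimal
neighbourhoods of $C$, it defines a formal rational function. Hence the field
$K$ of meromorphic functions on $\cD$ is finite over $\CC(\Dc)$.

The group $G^0$ acts compatibly on both fields. It therefore preserves the
branch locus of the normalisation of $\Dc$ in $K$. But $G^0$ is Zariski dense
in $\SO(V_\CC)$, which is transitive on $\Dc$, so the branch locus is empty.
As $\Dc$ is simply-connected, $K=\CC(\Dc)$.
\end{proof}

\section{Contact resolutions}\label{sec:resolution}

Throughout this section $R$ is an admissible group.

\subsection{Construction of $Z_R$}

Let $\sigma_a\in R$ be a reflection. A positive $4$-plane that is invariant
under $\sigma_a$ cannot contain $a$, so it is orthogonal to $a$. The fixed
locus of $\sigma_a$ in $\cD$ is therefore the \emph{mirror}
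$$
\cD_a=\{S\in\cD\mid S\perp a\}.
$$
This is the period domain of $a^\perp$, which has signature $(4,n-1)$. It is
connected, of codimension~$2$, with normal bundle $\Hom(\cS,\CC a)$. The
reflection acts by $-1$ on the normal bundle and trivially on $\cS|_{\cD_a}$.

The mirrors of $R$ form a locally finite family. They are pairwise disjoint,
because stabilisers in $R$ have order at most~$2$. Let
$\beta\colon\Dt\to\cD$ be the blow-up of their union, and define
$$
Z_R=R\backslash\Dt .
$$

\begin{proposition}\label{prop:contact}
$Z_R$ is a compact complex manifold. The bundle $\beta^*\cL$ descends to a
line bundle on $Z_R$, again denoted by $\cL$, and $\beta^*\theta$ descends to
a contact form with values in $\cL$.
\end{proposition}

\begin{proof}
Compactness follows from~(a). Away from the exceptional divisors $R$ acts
freely and there is nothing more to prove.

A point of $\Dt$ over $\cD_a$ has stabiliser $\{1,\sigma_a\}$. Near it there
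are coordinates $(u,z_1,\dots,z_{2n})$ in which the exceptional divisor is
$u=0$ and $\sigma_a(u,z)=(-u,z)$. So $Z_R$ is smooth, with coordinates $w=u^2$
and $z$. Since $\sigma_a$ acts trivially on the fibre of $\beta^*\cL$, this
bundle has an invariant local frame and descends. In that frame, invariance of
$\theta$ gives
$$
\beta^*\theta=2u\,f(u^2,z)\,du+\sum_j g_j(u^2,z)\,dz_j
$$
with $f$ and the $g_j$ holomorphic. This is the pull-back of the holomorphic
form $\theta'=f(w,z)\,dw+\sum_jg_j(w,z)\,dz_j$.

The centre of the blow-up has codimension~$2$, so
$\beta^*(\theta\wedge(d\theta)^n)$ is a unit times
$u\,du\wedge dz_1\wedge\dots\wedge dz_{2n}$. Hence
$\theta'\wedge(d\theta')^n$ is a unit times
$dw\wedge dz_1\wedge\dots\wedge dz_{2n}$.
\end{proof}

It is convenient to describe $Z_R$ by means of compact manifolds only. Put
$$
Y_0=R_0\backslash\cD,\qquad Y=R_0\backslash\Dt,\qquad k=k(R).
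$$
The groups $R$ and $R_0$ have the same orbits on the set of mirrors, since
$\sigma_a$ preserves $\cD_a$. So the images of the mirrors in $Y_0$ are
disjoint connected compact submanifolds $B_1,\dots,B_k$. Each is the quotient
of some $\cD_a$ by a torsion-free cocompact group. We have maps
\begin{equation}\label{eq:maps}
Y_0\stackrel{\beta}{\longleftarrow}Y\stackrel{\pi}{\longrightarrow}Z_R .
\end{equation}
Here $\beta$ is the blow-up of the $B_i$, with exceptional divisors
$\widetilde E_i$. The map $\pi$ is a double cover branched along the divisors
$E_i=\pi(\widetilde E_i)$, and $\pi^*E_i=2\widetilde E_i$.

\subsection{Proof of Theorem~\ref{thm:contact}(i)--(iii)}

(i) Take two points of $\Dt$, and join their images in $\cD$ by a chain as in
Lemma~\ref{lem:lines}. Each curve of the chain lifts to a rational curve in
$\Dt$: we take its proper transform or, if it lies in a mirror, a section of
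the ruled surface above it. The fibres of $\beta$ are points or projective
lines, so the lifts can be completed to a chain. Now project to $Z_R$.

If $W\in X$ has trivial stabiliser in $R$, then a neighbourhood of the twistor
line over $W$ maps isomorphically into $Z_R$. These lines cover a dense open
set.
\smallskip

(ii) Suppose that $f\colon\PP^1\to Z_R$ satisfies $\deg f^*\cL=1$. The
pull-back of the contact form is a section of
$\Omega^1_{\PP^1}\otimes f^*\cL\cong\cO(-1)$, so it is zero. Let $C'$ be the
normalisation of a component of $\PP^1\times_{Z_R}Y$. By~\eqref{eq:maps} we
obtain a map $C'\to Y_0$ whose derivative is horizontal and which pulls $\cL$
back to a bundle of positive degree. This contradicts
Lemma~\ref{lem:negative}.
\smallskip

(iii) A meromorphic function on $Z_R$, or a section of $T_{Z_R}$ or of
$\cL^m$, gives an $R$-invariant meromorphic object of the same kind on $\cD$.
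By Proposition~\ref{prop:rational}, applied to its coefficients in a rational
frame, it is the restriction of a rational object on $\Dc$. By the Borel
density theorem $R_0$ is Zariski dense in $\SO(V_\CC)$. So this object is
invariant under $\SO(V_\CC)$, which acts transitively.

An invariant function is constant. An invariant section is holomorphic, and is
either zero or nowhere zero. The second alternative cannot occur for vector
fields, because $e(\Dc)>0$. It cannot occur for $\cL^m$ with $m\ne0$, because
$\cL$ is ample on $\Dc$.

Finally, $T_{Z_R}$ is ample on each of the curves in~(i), so every holomorphic
$2$-form on $Z_R$ vanishes. A compact K\"ahler manifold bimeromorphic to $Z_R$
would have $h^{2,0}=0$ and would be projective, by Kodaira's theorem. Then
$Z_R$ would have non-constant meromorphic functions. \qed

\section{Reflections in congruence subgroups}\label{sec:approx}

We now prove Theorem~\ref{thm:groups}. Kneser \cite{Kn} showed that many
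integral orthogonal groups of real Witt index at least~$2$ are generated by
reflections, but those groups usually have a great deal of other torsion. We
remove it by a congruence condition, and then pass to the subgroup generated
by the reflections that remain.

Let $n\ge2$. Let $\Lambda$ be the free $\ZZ[\sqrt2]$-module of rank $n+4$ with
quadratic form
$$
\sqrt2\,(x_1^2+\dots+x_4^2)-(y_1^2+\dots+y_n^2).
$$
The embedding with $\sqrt2>0$ gives a real space $V$ of signature $(4,n)$. The
conjugate form is negative definite. Therefore $\Orth(\Lambda)$ is a discrete
cocompact subgroup of $\Orth(V)$ (see \cite{Bo}). Let $a_1$ and $a_2$ be the
basis vectors corresponding to $y_1$ and $y_2$, and put $\sigma=\sigma_{a_1}$.

Choose distinct odd rational primes $p_1,\dots,p_t$, where $t\ge1$, and set
$N=p_1\cdots p_t$. Define
$$
\Gamma_0=\{g\in\Orth(\Lambda)\cap G^0\mid g\equiv1\bmod N\},\qquad
\Gamma=\Gamma_0\cup\sigma\Gamma_0 .
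$$
Since $\sigma$ normalises $\Gamma_0$, the set $\Gamma$ is a discrete cocompact
subgroup of $G$. Let $R$ be the subgroup generated by all the reflections that
belong to $\Gamma$.

\begin{lemma}\label{lem:torsion}
Every non-trivial element of finite order in $\Gamma$ is a reflection.
\end{lemma}

\begin{proof}
By Minkowski's lemma, applied to $\Lambda$ as a $\ZZ$-module, $\Gamma_0$ is
torsion-free. So such an element $\tau$ satisfies $\tau^2=1$ and
$\tau\equiv\sigma\bmod N$. The module $\Lambda[\frac12]$ is the direct sum of
the two eigenmodules of $\tau$. Reducing modulo a prime ideal above $p_1$, we
see that the $(-1)$-eigenmodule has rank~$1$.
\end{proof}

\begin{lemma}\label{lem:index}
$R$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
The normal subgroup theorem of Margulis \cite[Chapter~IV]{Ma} states that, in
a lattice in a connected simple Lie group with finite centre and real rank at
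least~$2$, every normal subgroup is finite or has finite index. It applies to
$\Gamma_0\subset G^0$, as $G^0$ has real rank $\min(4,n)$.

The subgroup $R\cap\Gamma_0$ is normal in $\Gamma_0$. It is infinite: by
Zariski density the line $\RR a_1$ has an infinite $\Gamma_0$-orbit, so $R$
contains infinitely many reflections.
\end{proof}

The two lemmas show that $R$ is admissible. Theorem~\ref{thm:groups} now
follows from the next statement.

\begin{proposition}\label{prop:classes}
$k(R)\ge2^{t-1}$.
\end{proposition}

\begin{proof}
The rotation $\rho=\sigma_{a_1}\sigma_{a_2}$ preserves $\Lambda$, has trivial
spinor norm and sends $a_1$ to $-a_1$. Fix signs
$\varepsilon_1,\dots,\varepsilon_t$. The form is indefinite at one real place,
so the strong approximation theorem for the spinorial kernel
\cite[104:4]{OM} applies. It gives $g\in\Orth(\Lambda)$ with
$$
g\equiv1\bmod p_j\ \text{ if }\varepsilon_j=1,\qquad
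g\equiv\rho\bmod p_j\ \text{ if }\varepsilon_j=-1 .
$$
The vector $a_\varepsilon=g(a_1)$ has square $-1$, and
$a_\varepsilon\equiv\varepsilon_ja_1\bmod p_j$ for each $j$. Hence
$\sigma_{a_\varepsilon}\equiv\sigma\bmod N$. Also
$\sigma\sigma_{a_\varepsilon}\in G^0$, so $\sigma_{a_\varepsilon}\in R$.

Suppose that $\gamma\in\Gamma$ conjugates $\sigma_{a_\varepsilon}$ to
$\sigma_{a_{\varepsilon'}}$. Then $a_{\varepsilon'}=\pm\gamma(a_\varepsilon)$.
Since $\gamma$ is congruent to $1$ or to $\sigma$ modulo $N$, we get
$a_{\varepsilon'}\equiv\pm a_\varepsilon\bmod N$. Thus
$\varepsilon'=\pm\varepsilon$.
\end{proof}

\section{Homotopy types}\label{sec:homotopy}

We return to an arbitrary admissible group $R$, with $n\ge1$, and keep the
notation of~\eqref{eq:maps}. The first proposition is
Theorem~\ref{thm:contact}(iv).

\begin{proposition}\label{prop:topology}
$Z_R$ is simply-connected, $b_2(Z_R)\ge k+1$ and $e(Z_R)>0$.
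\end{proposition}

\begin{proof}
Blowing up a complex submanifold does not change the fundamental group, so
$\Dt$ is simply-connected. By Armstrong's theorem \cite{Ar} (compare
\cite[Lemmas 5.1 and~5.2]{GHS}), the group $\pi_1(R\backslash\Dt)$ is the
quotient of $R$ by the subgroup generated by the elements that have a fixed
point. Each reflection in $R$ fixes an exceptional divisor pointwise, and the
reflections generate $R$. So $\pi_1(Z_R)=1$.

Let $f_j$ be a fibre of $E_j\to B_j$ and let $C$ be a general twistor line.
Then
$$
E_i\cdot f_j=-2\delta_{ij},\qquad \cL\cdot f_j=0,\qquad
E_i\cdot C=0,\qquad\cL\cdot C=2 .
$$
Hence the classes of $E_1,\dots,E_k$ and $\cL$ are linearly independent.

Put $B=\bigcup B_i$. We have $e(Y)=e(Y_0)+e(B)$, and the ramification locus of
$\pi$ has Euler characteristic $2e(B)$. Therefore
$$
2e(Z_R)=e(Y_0)+3e(B).
$$
Both terms are positive, by Lemma~\ref{lem:proportional} in signatures $(4,n)$
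and $(4,n-1)$.
\end{proof}

To tell $Z_R$ apart from a projective bundle we need one intersection number.

\begin{lemma}\label{lem:number}
The number $\nu_i=E_i^{n+2}\cdot\cL^{n-1}$ is non-zero for each $i$.
\end{lemma}

\begin{proof}
Pulling back by $\pi$ gives
$\nu_i=2^{n+1}\widetilde E_i^{n+2}\cdot\beta^*\cL^{n-1}$. The normal bundle of
$B_i$ is $\cS^*$, up to a twist by a flat line bundle of order at most~$2$.
The divisor $\widetilde E_i$ is the projectivisation of this bundle, and its
own normal bundle is $\cO(-1)$. Pushing forward to $B_i$, we obtain
$$
\widetilde E_i^{n+2}\cdot\beta^*\cL^{n-1}
=-\int_{B_i}s_n(\cS)\,c_1(\cL)^{n-1},
$$
where $s(\cS)=c(\cS)^{-1}$.

Let $B_i$ be the image of $\cD_a$, and put $V'=(a^\perp)_\CC$, a space of
dimension $n+3$. By Lemma~\ref{lem:proportional}, the last integral is a
positive multiple of
\begin{equation}\label{eq:dual}
\int_{\Dc_a}c_n(V'/\cS)\,c_1(\cL)^{n-1},
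\end{equation}
where $\Dc_a$ is the compact dual of $\cD_a$.

The bundle $V'/\cS$ has rank $n+1$ and is generated by the sections in $V'$.
So $c_n(V'/\cS)$ is the class of the locus where two general such sections are
dependent, and this locus is empty or of pure codimension $n$. It consists of
the $S\in\Dc_a$ that meet a general plane of $V'$ non-trivially. That plane
contains a non-zero isotropic vector, and every such vector lies in some
$S\in\Dc_a$. So the locus is not empty. Since $\cL$ is ample on $\Dc_a$, the
integral~\eqref{eq:dual} is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}{\rm(v)}]
Suppose that $Z_R$ is homotopy equivalent to $\PP(T^*M)$. Then $M$ has
dimension $n+1$. By the Leray--Hirsch theorem, $H^2(M,\CC)$ gives a hyperplane
in $H^2(Z_R,\CC)$ all of whose elements satisfy $x^{n+2}=0$.

The divisors $E_i$ are disjoint, so
$$
(t_1E_1+\dots+t_kE_k)^{n+2}\cdot\cL^{n-1}
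=\nu_1t_1^{n+2}+\dots+\nu_kt_k^{n+2}.
$$
This polynomial must therefore vanish on a hyperplane of $\CC^k$. By
Lemma~\ref{lem:number} it defines a smooth hypersurface of degree $n+2$ in
$\PP^{k-1}$. For $k\ge3$ such a hypersurface is irreducible and contains no
hyperplane, which is a contradiction.
\end{proof}

\end{document}
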